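\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dive}{div}

\title{Volume and asymptotics of solutions to singular Liouville equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$ and $\alpha>-1$. By a theorem of Hyder, Mancini and Martinazzi, a finite-volume solution of
$$(-\Delta)^{\frac n2}u=|x|^{n\alpha}e^{nu}\quad\text{in }\rn$$
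has the form $p-(\beta+o(1))\log|x|$ at infinity, where $p$ is a polynomial and $\beta$ is proportional to the volume. We determine exactly which volumes occur for each degree of $p$. In particular, if $\alpha\neq0$ then every positive number is the volume of a solution. This includes dimensions $3$ and $4$, where it was not known whether the volume is bounded. We also improve the error $o(\log|x|)$ to a constant plus $O(|x|^{-\tau})$ for every solution, by proving a conjecture of K\"onig and Laurain.
\end{abstract}

\section{Introduction}

For $n\geq 3$ and $\alpha>-1$ we consider the problem
\begin{equation}\label{P}
(-\Delta)^{\frac n2}u=|x|^{n\alpha}e^{nu}\ \text{ in }\rn,\qquad \Lambda:=\int_{\rn}|x|^{n\alpha}e^{nu}\,dx<\infty .
\end{equation}
A solution defines a metric $|x|^{2\alpha}e^{2u}|dx|^2$ of constant $Q$-curvature and volume $\Lambda$, with a conical point at the origin if $\alpha\ne0$. Solutions are understood in the distributional sense of \cite[Definition 1.1]{HMM}. For odd $n$ this includes the requirement $(1+|x|)^{-2n}u\in L^1(\rn)$. They are continuous, and smooth outside the origin \cite[Theorem 2.1]{HMM}. We write $\Lambda_1:=(n-1)!\,|S^n|$ for the volume of the spherical solutions of the case $\alpha=0$.

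Our starting point is the following result of Hyder, Mancini and Martinazzi.

\begin{thmA}[{\cite[Theorems 1.1 and 1.2]{HMM}}]
Let $u$ solve \eqref{P} and set
$$v(x):=\frac{2}{\Lambda_1}\int_{\rn}\log\Big(\frac{1+|y|}{|x-y|}\Big)|y|^{n\alpha}e^{nu(y)}dy,\qquad \beta:=\frac{2\Lambda}{\Lambda_1}.$$
Then $p:=u-v$ is a polynomial, bounded from above and of degree at most $n-1$, and
\begin{equation}\label{old}
v(x)=-\beta\log|x|+o(\log|x|)\quad\text{as }|x|\to\infty.
\end{equation}
If $p$ is constant, then $\Lambda=\Lambda_1(1+\alpha)$. There is a radial solution with constant $p$, and for each $\Lambda\in(0,\Lambda_1(1+\alpha))$ there is a radial solution with $p=-|x|^2+\mathrm{const}$.
\end{thmA}

We call $p$ the \emph{polynomial part} of $u$. Its degree is even. Solutions with constant $p$ are called \emph{normal}, and much of the later work concerns them: see \cite{FM,AWZ1} for symmetry and uniqueness in dimension $4$, \cite{GH} for Bol-type inequalities, and \cite{LLWY} for radial uniqueness and symmetry breaking in all dimensions. Here we study arbitrary solutions, and sharpen Theorem A with respect to both the asymptotics and the volume.

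\begin{thm}\label{thm1}
For every solution $u=v+p$ of \eqref{P} there are $c\in\R$ and $\tau>0$ such that
$$u(x)=p(x)-\beta\log|x|+c+O(|x|^{-\tau})\quad\text{as }|x|\to\infty .$$
\end{thm}

Expansions down to the constant term are known for $n=4$, $\alpha=0$ \cite{Lin} and for normal solutions \cite{LLWY}. They also follow easily from \eqref{old} when $p$ is \emph{coercive}, that is, when $p(x)\to-\infty$ as $|x|\to\infty$. The difficulty comes from non-constant polynomials which stay bounded on unbounded sets. To handle them we show that the integrability of $|x|^se^{P}$ at infinity, for a polynomial $P$, is an open condition on $s$ (Lemma \ref{open}). This was conjectured by K\"onig and Laurain \cite[Section 2.3]{KL}, in their extension of \eqref{old} to general isolated singularities.

Theorem A determines $\Lambda$ when $\deg p=0$. Our main result gives the possible values of $\Lambda$ for every degree.

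\begin{thm}\label{thm2}
Let $n\ge3$, $\alpha>-1$, and let $d\in[0,n-1]$ be an even integer. The set of the volumes $\Lambda$ of the solutions of \eqref{P} with $\deg p=d$ is given by the following table.
$$
\begin{array}{l|c|c}
 &\text{all solutions}&\text{radial solutions}\\ \hline
d=0&\{\Lambda_1(1+\alpha)\}&\{\Lambda_1(1+\alpha)\}\\
d=2,\ \alpha=0&(0,\Lambda_1)&(0,\Lambda_1)\\
d=2,\ \alpha\neq0&(0,\infty)&(0,\Lambda_1(1+\alpha))\\
d\ge4&(0,\infty)&(0,\infty)
\end{array}
$$
In particular, \eqref{P} is solvable for every $\Lambda>0$, unless $\alpha=0$ and $n\in\{3,4\}$.
\end{thm}

The first row is part of Theorem A. For $\alpha=0$ the range of $\Lambda$ is known to be $(0,\Lambda_1]$ if $n=3,4$ \cite{Lin,WY,JMMX}, and $(0,\infty)$ if $n\ge5$ \cite{Ma,HY,H2}. For $\alpha\ne0$, solutions were constructed in \cite{HMM} for $\Lambda\le\Lambda_1(1+\alpha)$ and for $\Lambda<\Lambda_1$. In \cite{KL} a radial coercive $p$ is prescribed for $\Lambda<\Lambda_1(1+\alpha)$; the solutions of larger volume found there have a stronger singularity than \eqref{P} allows.

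It was asked in \cite[Section 1.1]{HMM} whether $\Lambda$ can be arbitrarily large when $n=3,4$ and $\alpha\neq0$, and whether radial solutions of every volume exist when $n\ge5$. The last two rows answer both questions. The third row is the main point: the bound $\Lambda\le\Lambda_1$ in dimensions $3$ and $4$ disappears in the presence of an arbitrarily weak singularity of either sign. The solutions responsible for this are necessarily far from symmetric.

\begin{prop}\label{bound}
If $u$ solves \eqref{P} and $\deg p=2$, then
$$\Lambda<\Lambda_1\Big(1+\alpha+\tfrac12\big(\sup_{\rn}p-p(0)\big)\Big).$$
In particular $\Lambda<\Lambda_1(1+\alpha)$ if $u$ is even or if $\alpha=0$.
\end{prop}

A linear term in $p$ was already used in \cite[Theorem 1.3]{HMM} to pass the threshold $\Lambda_1(1+\alpha)$ when $\alpha<0$. That argument stops at $\Lambda_1$, where spherical bubbles can form. We build solutions out of these bubbles. Write $\Lambda/\Lambda_1=N+\theta$, with $N$ an integer and $0\le\theta<1$. The singularity allows $N$ bubbles to stay in equilibrium on the slope of $p$, and the remaining volume is placed far away, where $p$ is large. Since $\theta<1$, this remainder cannot concentrate. It can therefore be handled by degree theory, with no information on its linearization. The values $\Lambda=N\Lambda_1$ are also reached: each bubble has slightly less volume than the sphere, and when the remainder is very small this deficit outweighs it.

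For $\alpha<0$ we can also prescribe the polynomial.

\begin{thm}\label{thm3}
Let $n\ge3$, $\alpha\in(-1,0)$, and let $P$ be a polynomial of degree at most $n-1$.
\begin{itemize}
\item[i)] There is a solution of \eqref{P} with polynomial part $P+\mathrm{const}$ if and only if $P$ is bounded from above.
\item[ii)] If $P$ is coercive, then for every $\Lambda>0$ there are $x_0\in\rn$ and a solution of \eqref{P} with volume $\Lambda$ and polynomial part $P(x_0+\cdot)+\mathrm{const}$.
\end{itemize}
\end{thm}

Thus for $\alpha<0$ the conditions on $p$ in Theorem A are the only ones. By Proposition \ref{bound}, the translation in ii) cannot be omitted.

\subsection{Some open problems}

We do not know whether Theorem \ref{thm3} holds for all $\alpha>0$. In that range our construction uses one particular family of quadratic polynomials. More generally, one would like to describe the set of volumes that occur for a fixed polynomial $p$. By Proposition \ref{bound} this set is bounded when $p$ is quadratic.

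\paragraph{Notation} We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\one_E$ for the characteristic function of $E$. Integrals without a domain are over $\rn$. The value of the constant $C$ may differ at each occurrence.

\section{The integral equation}\label{sec2}

For $0\le f\in L^1(\rn)$, with mass $m=\int f\,dx$, set
$$Gf(x):=2\int\log\Big(\frac{1+|y|}{|x-y|}\Big)f(y)\,dy .$$
From $|x-y|\le\max\{1,|x|\}(1+|y|)$ and $1+|y|\le(2+|x|)\max\{1,|x-y|\}$ we get
\begin{equation}\label{Gb}
-2m\log^+|x|\le Gf(x)\le 2m\log(2+|x|)+2\int_{B_1(x)}\log\Big(\frac1{|x-y|}\Big)f(y)\,dy .
\end{equation}
If $u$ solves \eqref{P} and $f=\Lambda_1^{-1}|x|^{n\alpha}e^{nu}$, then $v=Gf$ and $\Lambda=m\Lambda_1$. Conversely, suppose that
\begin{equation}\label{I}
f=|x|^{n\alpha}e^{n(p+Gf+c)},\qquad \int f\,dx=m,
\end{equation}
for some $c\in\R$ and some polynomial $p$ of degree at most $n-1$. Since $(-\Delta)^{n/2}Gf=\Lambda_1f$ and $(-\Delta)^{n/2}p=0$ (see \cite{H3} for odd $n$), the function $u=Gf+p+c+\frac1n\log\Lambda_1$ solves \eqref{P}. It has volume $m\Lambda_1$ and polynomial part $p+\mathrm{const}$.

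We shall use the Banach space
$$\cX:=\Big\{w\in C^0(\rn):\ \|w\|_{\cX}:=\sup_{x\in\rn}\frac{|w(x)|}{\log^2(3+|x|)}<\infty\Big\}.$$

\begin{lem}\label{cpt}
Let $A>0$. On the set $\{f\in L^1(\rn): 0\le f\le A|x|^{n\alpha}(1+|x|)^{-n(\alpha+2)}\}$ the map $G$ is continuous into $\cX$ and has relatively compact image.
\end{lem}

\begin{proof}
The set is bounded in $L^1\cap L^q$ for some $q>1$. By H\"older's inequality and \eqref{Gb}, the functions $Gf$ are equicontinuous and satisfy $|Gf|\le C\log(3+|x|)$. The Arzel\`a--Ascoli theorem gives compactness. Continuity follows from compactness and dominated convergence.
\end{proof}

If $P$ is a polynomial, then $r\mapsto\max_{|x|=r}P$ is semialgebraic. If it is unbounded, it is therefore asymptotic to a nonzero multiple of a positive power of $r$ (see \cite{Go}). In particular,
\begin{equation}\label{coer}
P\text{ coercive}\quad\Longrightarrow\quad P(x)\le C-|x|^{\ve}\ \text{ for some }\ve>0 .
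\end{equation}

Finally we fix some notation related to the sphere. Let
$$\ell(y):=\log(1+|y|^2),\qquad \rho:=\frac{2^n}{|S^n|}e^{-n\ell},\qquad Z_0(y):=\frac{|y|^2-1}{|y|^2+1},\qquad Z(y):=\frac{2y}{1+|y|^2}.$$
The map $\pi=(Z_0,Z):\rn\to S^n$ identifies $d\sigma:=\rho\,dy$ with the uniform probability measure. The operator
$$Sg(y):=\int\log\Big(\frac{4}{|\pi(y)-\pi(z)|^2}\Big)g(z)\,d\sigma(z)$$
is bounded from $L^q(\sigma)$ to $L^\infty$ for $q>1$, and maps constants to constants. On spherical harmonics of degree $j\ge1$ it acts as multiplication by
\begin{equation}\label{eig}
\mu_j=\frac{(n-1)!}{j(j+1)\cdots(j+n-1)},
\end{equation}
see \cite{Be}. Since $|\pi(y)-\pi(z)|^2=4|y-z|^2e^{-\ell(y)-\ell(z)}$, we have
\begin{equation}\label{SG}
-2\int\log|y-z|\,g(z)\,d\sigma(z)=Sg(y)-\ell(y)\int g\,d\sigma-\int\ell g\,d\sigma .
\end{equation}

\section{Proof of Theorem \ref{thm1}}

Let $f=\Lambda_1^{-1}|x|^{n\alpha}e^{nu}$. The lower bound in \eqref{Gb} gives
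$$\int_{|x|>1}|x|^{n(\alpha-\beta)}e^{np}dx<\infty .$$
By Lemma \ref{open} there is $\tau\in(0,\frac12)$ such that the integral stays finite when the exponent is increased by $3\tau$. By \eqref{old} we have $e^{nv}\le|x|^{-n\beta+\tau}$ for large $|x|$. Hence
\begin{equation}\label{mom}
\int|y|^{2\tau}f(y)\,dy<\infty .
\end{equation}
In particular $c:=2\int\log(1+|y|)f\,dy$ is finite, and
$$v(x)+\beta\log|x|-c=2\int\log\Big(\frac{|x|}{|x-y|}\Big)f(y)\,dy .$$
For large $|x|$ we split this integral into three parts.

Where $|x-y|\ge|x|/2$, the logarithm is at most $C(|y|/|x|)^{2\tau}$ in absolute value. By \eqref{mom} this part is $O(|x|^{-2\tau})$.

Where $|x|^{-\alpha-2}\le|x-y|<|x|/2$, the logarithm is $O(\log|x|)$ and $|y|\ge|x|/2$. By \eqref{mom} this part is $O(|x|^{-2\tau}\log|x|)$.

Where $|x-y|<|x|^{-\alpha-2}$, we have $f(y)\le C|x|^{n\alpha}$, because $u$ is bounded from above by Theorem A. This part is $O(|x|^{-2n}\log|x|)$.

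All three are $O(|x|^{-\tau})$. \hfill$\square$

\section{Solutions with several bubbles}

Given a polynomial $p_\infty$, define for distinct points $\xi_1,\dots,\xi_N\in\rn\setminus\{0\}$
$$F(\xi):=\sum_{i=1}^N\big(\alpha\log|\xi_i|+p_\infty(\xi_i)\big)-2\sum_{i<j}\log|\xi_i-\xi_j| .$$

\begin{defn}\label{adm}
Let $\Gamma\subset O(n)$ be a finite group leaving $p_\infty$ invariant. Let $\zeta_1,\dots,\zeta_N$ be distinct nonzero points which are permuted by $\Gamma$, and set
$$V:=\{\xi\in(\rn)^N:\ T\xi_i=\xi_j\text{ whenever }T\in\Gamma\text{ and }T\zeta_i=\zeta_j\}.$$
We call $\zeta=(\zeta_1,\dots,\zeta_N)$ \emph{admissible} if it is a nondegenerate critical point of $F|_V$ and $\Delta_{\xi_i}F(\zeta)<0$ for every $i$. The empty configuration $(N=0)$ is also called admissible.
\end{defn}

By symmetry, $\nabla F(\xi)\in V$ for $\xi\in V$. The aim of this section is the following result.

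\begin{prop}\label{glue}
Let $p_k$ be coercive $\Gamma$-invariant polynomials of degree at most $n-1$, converging to a polynomial $p_\infty$ which is not bounded from above. Assume that $p_\infty$ has an admissible configuration of $N\geq0$ points. Let $m>0$ satisfy $N\le m<N+1$. Then \eqref{I} with $p=p_k$ has a solution for all large $k$.
\end{prop}

Locating bubbles at critical points of a function such as $F$ is classical for Liouville equations; see \cite{BP,DKM,EGP}, and \cite{CMM} in dimension $4$. Part ii) of the next lemma is an analogue of the mass expansion of Chen and Lin \cite{CL}. For the refined blow-up analysis of the singular equation on closed $4$-manifolds see \cite{AWZ2}.

We first construct one bubble in an external field $h$, up to a multiplier $a$.

\begin{lem}\label{bubble}
Fix a ball $B=B_r(x_*)$ and $A>0$. There are $\delta_0>0$ and a continuous map
$$(\xi,\delta,h)\mapsto(f,a,s,\kappa)\in L^1(\rn)\times\rn\times\R\times\R,$$
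defined for $|\xi-x_*|\le r/4$, $0<\delta\le\delta_0$ and $\|h\|_{C^2(\bar B)}\le A$, such that
\begin{equation}\label{eqb}
f=\one_B\exp\Big(n\Big(h+Gf+\kappa-a\cdot Z\Big(\frac{x-\xi}\delta\Big)\Big)\Big),\qquad\int f\,dx=1+s .
\end{equation}
The construction commutes with orthogonal transformations. Moreover the following hold, with $c_1,c_2>0$ depending only on $n$.
\begin{itemize}
\item[i)] Uniformly in $\xi$ and $h$, as $\delta\to0$,
$$f\le\frac{C\delta^n}{(\delta^2+|x-\xi|^2)^n},\qquad s=O(\delta),\qquad\kappa=\log\delta+O(1),\qquad\frac{a}{c_1\delta}=\nabla h(\xi)+o(1).$$
\item[ii)] Along any sequence with $a=0$, $\delta\to0$, $\xi\to\xi_\infty$ and $h\to h_\infty$ in $C^2(\bar B)$, we have $s/\delta^2\to c_2\Delta h_\infty(\xi_\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal H\subset L^2(\sigma)$ be the orthogonal complement of $1,Z_0,Z_1,\dots,Z_n$. For $K$ close to $1$ in $L^{5/2}(\sigma)$ we solve
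\begin{equation}\label{ift}
1+s+\psi=K\,e^{-ns\ell}\,e^{n(S\psi-a\cdot Z+b)}
\end{equation}
for $(\psi,s,a,b)\in\mathcal H\times\R\times\rn\times\R$ close to $0$. The map $s\mapsto e^{-ns\ell}$ is smooth into $L^{10}(\sigma)$ for $|s|<1/20$, and the last factor is a smooth map into $L^\infty$. So both sides of \eqref{ift} are smooth maps into $L^2(\sigma)$. At $K=1$ and $(\psi,s,a,b)=0$, the derivative of their difference is
$$\mathcal L(\psi,s,a,b)=\psi-nS\psi+s(1+n\ell)+na\cdot Z-nb .$$
By \eqref{eig}, $1-nS$ is invertible on $\mathcal H$. Also $\int\ell Z_0\,d\sigma>0$, because $\ell$ and $Z_0$ are increasing in $|y|$ and $\int Z_0\,d\sigma=0$. Thus $\mathcal L$ is an isomorphism onto $L^2(\sigma)$: the $Z_0$-component determines $s$, and the other components then determine $a$, $b$ and $\psi$. The implicit function theorem gives a locally unique solution, depending smoothly on $K$, with
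\begin{equation}\label{lin}
\mathcal L(\psi,s,a,b)=K-1+O\big(\|K-1\|^2_{L^{5/2}(\sigma)}\big)\quad\text{in }L^2(\sigma).
\end{equation}
By uniqueness it is $O(n)$-equivariant.

Write $x=\xi+\delta y$ and take $K(y)=\one_B(x)e^{n(h(x)-h(\xi))}$. This element of $L^{5/2}(\sigma)$ depends continuously on $(\xi,\delta,h)$. Considering $x\in B$ and $x\notin B$ separately, we find
$$|K(y)-1-n\delta\nabla h(\xi)\cdot y|\le C\delta|y|\min\{1,\delta|y|\}.$$
Since $n\ge3$, we have $|y|\in L^{5/2}(\sigma)$, so the right-hand side is $o(\delta)$ in $L^{5/2}(\sigma)$. Therefore \eqref{ift} is solvable for small $\delta$, and $(\psi,s,a,b)=O(\delta)$. Testing \eqref{lin} with $Z_1,\dots,Z_n$ gives the expansion of $a$, with $c_1=\int y_1Z_1\,d\sigma/\int Z_1^2\,d\sigma$.

Set $g:=1+s+\psi$ and $f(x):=\delta^{-n}g(y)\rho(y)$. On the support of $K$ we have $|s|\ell\le C\delta|\log\delta|$. So \eqref{ift} gives $0\le g\le C$, which is the bound on $f$. By \eqref{SG},
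$$Gf(x)=S\psi(y)-(1+s)\ell(y)-2(1+s)\log\delta+b',$$
where $b'$ is independent of $x$, bounded, and continuous in $(\xi,\delta,h)$. Inserting this in \eqref{ift} we obtain \eqref{eqb}, with $\kappa=(1+2s)\log\delta+O(1)$. This proves i).

For ii), note that $a=0$ forces $\nabla h(\xi)=o(1)$. Apply Lemma \ref{poho} in $B$, with a vector field equal to $x-\xi$ on $B_{r/2}(x_*)$ and bounded in $C^1$. The mass of $f$ outside $B_{r/2}(x_*)$ is $O(\delta^n)$, so
\begin{align*}
(1+s)^2-(1+s)&=\int_B(x-\xi)\cdot\nabla h\,f\,dx+O(\delta^n)\\
&=\delta\nabla h(\xi)\cdot\int y\,\psi\,d\sigma+\delta^2\int_{\{g>0\}}\int_0^1D^2h(\xi+t\delta y)[y,y]\,dt\;g\,d\sigma+O(\delta^n).
\end{align*}
The first term is $o(\delta^2)$, since $|y|\in L^2(\sigma)$ and $\|\psi\|_{L^2(\sigma)}=O(\delta)$. In the second term $g$ is bounded and tends to $1$ in measure. Dominated convergence gives ii), with $c_2=\int y_1^2\,d\sigma$.
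\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
Fix $\bar\theta\in(m-N,1)$. Choose $r>0$ so small that the balls $B^i:=B_r(\zeta_i)$ have disjoint closures which miss the origin, and that $\zeta$ is the only critical point of $F|_V$ in the closure of
$$D:=\{\xi\in V:|\xi-\zeta|<r/4\}.$$
Let $B:=\bigcup_iB^i$ and $\Omega:=\rn\setminus\bar B$, and fix $R\ge4$ with $\bar B\subset B_{R-3}$. For $\xi\in\bar D$ set
$$h_i^\xi(x):=\alpha\log|x|+p_\infty(x)+2\sum_{j\ne i}\log\Big(\frac{1+|\xi_j|}{|x-\xi_j|}\Big),\qquad x\in\bar B^i .$$
Then $\nabla h_i^\xi(\xi_i)=\nabla_{\xi_i}F(\xi)$ and $\Delta h_i^\xi(\xi_i)=\Delta_{\xi_i}F(\xi)$. By Fatou's lemma and Lemma \ref{open},
$$L_k:=\frac1n\log\int_{|x|>R}|x|^{-n(4N+3)}e^{np_k}dx\longrightarrow+\infty .$$

\medskip\noindent\textbf{Step 1: the unknowns.}
Let $\cO$ be the set of all $(\xi,\lambda,\phi,w)\in V\times\R^N\times C^2(\bar B)\times\cX$ such that $\lambda$ is constant on $\Gamma$-orbits, $\phi$ and $w$ are $\Gamma$-invariant, and
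$$\xi\in D,\qquad\lambda^-<\lambda_i<\lambda^+:=-L_k/2,\qquad\|\phi\|_{C^2(\bar B)}<1,\qquad\|w\|_{\cX}<M .$$
It is a bounded open subset of the Banach space defined by these symmetries. We also use a parameter $\theta\in[\underline\theta,\bar\theta]$. The constants will be fixed in the following order: first $M$, then $k$ large, then $\underline\theta>0$ small, and finally $\lambda^-$ very negative. Below, $o(1)$ refers to $k\to\infty$ with $M$ fixed. All $o(1)$ terms, and the constants $C$ and $C_k$, are uniform on $[\underline\theta,\bar\theta]\times\bar\cO$ and independent of $\underline\theta$ and $\lambda^-$.

Given a point of $[\underline\theta,\bar\theta]\times\bar\cO$, put $\delta_i:=e^{\lambda_i}=o(1)$. Let $(f_i,a_i,s_i,\kappa_i)$ be given by Lemma \ref{bubble} on $B^i$, with data $(\xi_i,\delta_i,h_i^\xi+\phi)$. Define
$$W:=\alpha\log|x|+p_k+\sum_{i=1}^NGf_i,\qquad\hat w:=\max\{w,-2\log^+|x|\},\qquad f_0:=\one_\Omega\,e^{n(W+\hat w+c)},$$
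where $c\in\R$ is determined by $\int f_0\,dx=\theta$. By \eqref{Gb} and Lemma \ref{bubble} i), we have $-4\log^+|x|\le Gf_i\le C$ in $\Omega$. Together with \eqref{coer} this shows that $c$ is well defined, and that
\begin{equation}\label{cb}
\frac1n\log\theta-C_k\le c\le-L_k,\qquad f_0\le C|x|^{n\alpha}e^{n(p_k+M\log^2(3+|x|)-L_k)} .
\end{equation}
In particular
\begin{equation}\label{small}
f_0\le o(1)\,|x|^{n\alpha}\quad\text{on every fixed ball.}
\end{equation}
Define $\Phi$ on $\bar B$ by
$$\Phi:=p_k-p_\infty+Gf_0+\sum_{1\le j\le N,\ j\ne i}\Big(Gf_j-2\log\Big(\frac{1+|\xi_j|}{|x-\xi_j|}\Big)\Big)\quad\text{on }\bar B^i .$$
We claim that
\begin{equation}\label{Phi}
\|\Phi\|_{C^{2,1/2}(\bar B)}=o(1).
\end{equation}
For the sum this holds because $f_j$ is supported in $\bar B^j$, has mass $1+O(\delta_j)$, and satisfies $\int|x-\xi_j|f_j\,dx=O(\delta_j)$. For $Gf_0$, note that $\log\frac{1+|y|}{|\cdot-y|}\to0$ in $C^3(\bar B)$ as $|y|\to\infty$. So the part of $f_0$ outside a large fixed ball gives an arbitrarily small contribution. The part inside this ball contributes $o(1)$ by \eqref{small}. Here we use that $0\notin\bar B$, and that for $n\ge3$ the operator $G$ is bounded from bounded functions supported in a fixed ball to $C^{2,1/2}(\bar B)$.

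\medskip\noindent\textbf{Step 2: the equations.}
Let $\bar\lambda:=(\lambda^-+\lambda^+)/2$. For $t\in[0,1]$ consider the system
\begin{align}
t\,\frac{a_i}{c_1\delta_i}+(1-t)\nabla_{\xi_i}F(\xi)&=0,\qquad i=1,\dots,N,\label{S1}\\
t\,(\kappa_i-c)+(1-t)(\lambda_i-\bar\lambda)&=0,\qquad i=1,\dots,N,\label{S2}\\
\phi-t\,\Phi&=0,\label{S3}\\
w-t\,Gf_0&=0.\label{S4}
\end{align}
By equivariance, the left-hand side has the same symmetries as $(\xi,\lambda,\phi,w)$. For fixed $k$, dominated convergence shows that $c$ and $f_0\in L^1$ depend continuously on the unknowns and on $\theta$. By \eqref{cb}, \eqref{coer}, Lemma \ref{cpt} and \eqref{Phi}, the left-hand side is the identity minus a continuous map with relatively compact image, jointly in $(t,\theta)$ and the unknowns.

Equation \eqref{S4} and \eqref{Gb} imply $\hat w=w$. If $t=1$, then moreover $a_i=0$, $\kappa_i=c$, and
$$h_i^\xi+\phi=\alpha\log|x|+p_k+\sum_{0\le j\le N,\ j\ne i}Gf_j\quad\text{on }B^i .$$
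So a solution with $t=1$ yields a function $f:=f_0+f_1+\dots+f_N$ satisfying
\begin{equation}\label{sol}
f=|x|^{n\alpha}e^{n(p_k+Gf+c)}\ \text{ a.e. in }\rn,\qquad\int f\,dx=N+\theta+\sum_{i=1}^Ns_i .
\end{equation}

\medskip\noindent\textbf{Step 3: there is no solution on $\partial\cO$.}
Consider a solution in $\bar\cO$, for any $t$ and $\theta$. By \eqref{S3} and \eqref{Phi}, $\|\phi\|_{C^2}=o(1)$. Then \eqref{S1} and Lemma \ref{bubble} i) give $\nabla F(\xi)=o(1)$. Hence
\begin{equation}\label{conv}
\|\phi\|_{C^2(\bar B)}+|\xi-\zeta|=o(1).
\end{equation}

Next we bound $w$ by means of \eqref{Gb}. For large $k$ we have $f_0\le|x|^{n\alpha}$ on $B_R$ by \eqref{small}. This bounds the last integral in \eqref{Gb} for $|x|\le R-1$. If $|x|>R-1$, then on $B_1(x)$ we have
$$f_0=e^{n(W+c+tGf_0)},\qquad|\nabla W|\le C(1+|x|)^{n-2},$$
while $\int f_0\,dy\le\bar\theta<1$. Lemma \ref{noconc} bounds the same integral by $C\log(3+|x|)$. Therefore $\|w\|_{\cX}\le C_*$, where $C_*$ depends only on $n,\alpha,N,R,\bar\theta$ and a bound for the coefficients of all the $p_k$. We fix $M:=C_*+1$.

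Finally, $\kappa_i=\lambda_i+O(1)$. If $\lambda_i=\lambda^+$, then \eqref{cb} gives $\kappa_i-c\ge L_k/2-C>0$ for large $k$. If $\lambda_i=\lambda^-$, then
$$\kappa_i-c\le\lambda^-+C+C_k-\tfrac1n\log\underline\theta,$$
and we choose $\lambda^-<\lambda^+$ so that this is negative. In both cases \eqref{S2} fails.

\medskip\noindent\textbf{Step 4: adjusting the mass.}
For $t=0$ the system decouples, and its Leray--Schauder degree on $\cO$ is $\operatorname{sign}\det D^2(F|_V)(\zeta)=\pm1$ (it is $1$ if $N=0$). By Step 3 the degree is the same for $t=1$ and every $\theta$. The continuation theorem of Leray and Schauder \cite{LS} then gives a connected set $\mathcal C\subset[\underline\theta,\bar\theta]\times\cO$ of solutions with $t=1$, which meets both $\{\theta=\underline\theta\}$ and $\{\theta=\bar\theta\}$.

The mass in \eqref{sol} is continuous on $\mathcal C$. At $\theta=\bar\theta$ it equals $N+\bar\theta+o(1)>m$. It remains to choose $\underline\theta$ so that the mass is less than $m$ at $\theta=\underline\theta$. If $N=0$, any $\underline\theta<m$ will do.

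Let $N\ge1$. By \eqref{conv}, Lemma \ref{bubble} ii) and $\Delta_{\xi_i}F(\zeta)<0$, there is $c_3>0$ such that, for large $k$, all solutions with $t=1$ satisfy $s_i\le-c_3\delta_i^2$. Moreover $\log\delta_i=c+O(1)\ge\frac1n\log\theta-C_k-C$ by \eqref{cb}. Hence
$$\int f\,dx\le N+\theta-\ve_k\theta^{2/n},$$
with $\ve_k>0$ independent of $\underline\theta$ and $\lambda^-$. Since $2/n<1$, we can choose $\underline\theta$ so small that the right-hand side is less than $N\le m$ at $\theta=\underline\theta$. As $\mathcal C$ is connected, it contains a point at which $\int f\,dx=m$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We first look for admissible configurations. For $b>0$ consider
$$E_b(t):=\sum_i(t_i-b\log t_i)-2\sum_{i<j}\log(t_j-t_i),\qquad0<t_1<t_2<\cdots,$$
in any finite number of variables. This function has positive definite Hessian, and it tends to $+\infty$ at the boundary of its domain and at infinity. So it has a unique critical point $t^b$, which is nondegenerate. This is Stieltjes' electrostatic description of the zeros of the Laguerre polynomials \cite[Section 6.7]{Sz}.

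\begin{lem}\label{neg}
Let $\alpha\in(-1,0)$ and $p_\infty(x)=\nu\cdot x$ with $|\nu|=1$. For every $N\ge1$ there is an admissible configuration of $N$ points, with $\Gamma$ trivial.
\end{lem}

\begin{proof}
We may assume $\nu=e_1$. The points $\zeta_i=t^b_ie_1$, with $b=-\alpha$, form a critical point of $F$. The Hessian of $\log|x|$ at $te_1$ is $t^{-2}\operatorname{diag}(-1,1,\dots,1)$. Hence $D^2F(\zeta)$ is the direct sum of $D^2E_b(t^b)$ and $n-1$ copies of $-D^2E_b(t^b)$, and is invertible. Finally
\[
\Delta_{\xi_i}F=(n-2)\Big(\frac\alpha{|\xi_i|^2}-\sum_{j\ne i}\frac2{|\xi_i-\xi_j|^2}\Big)<0 .\qedhere
\]
\end{proof}

For $\alpha>0$ we place $J$ bubbles on a circle around the origin. Seen from far away, they change the exponent $\alpha$ to $\alpha-2J<0$. The other bubbles can then be aligned as before.

\begin{lem}\label{pos}
Let $\alpha>0$ and $N\ge J:=\lfloor\alpha/2\rfloor+1$. Let $\Gamma$ be generated by the rotation of angle $2\pi/J$ in the $(x_2,x_3)$-plane and by the sign changes of $x_3,\dots,x_n$. For small $\ve>0$, the polynomial
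$$p_\infty(x)=\ve x_1-x_2^2-x_3^2-2\sum_{j=4}^nx_j^2$$
has an admissible configuration of $N$ points.
\end{lem}

\begin{proof}
Consider the configurations
\begin{align*}
\xi_j&=ze_1+\varrho\Big(\cos\frac{2\pi j}J\,e_2+\sin\frac{2\pi j}J\,e_3\Big),&&1\le j\le J,\\
\xi_{J+l}&=\ve^{-1}t_le_1+\eta_le_2,&&1\le l\le N-J,
\end{align*}
with $\varrho>0$ and $0<t_1<\dots<t_{N-J}$. The variables $\eta_l$ are present only if $J=1$, and are set to zero otherwise. Near any such configuration, $(z,\varrho,t,\eta)$ are linear coordinates on the space $V$ of Definition \ref{adm}. In these coordinates, after subtracting a constant depending on $\ve$, the function $F|_V$ extends smoothly to $\ve=0$, where it equals
$$J\Big(\frac\alpha2\log(z^2+\varrho^2)-\varrho^2-(J-1)\log\varrho\Big)+E_{2J-\alpha}(t)-|\eta|^2 .$$
Note that $2(J-1)\le\alpha<2J$. This function has the critical point
$$z=0,\qquad\varrho^2=\varrho_0^2:=\frac{\alpha+1-J}2\ge\frac\alpha4,\qquad t=t^{2J-\alpha},\qquad\eta=0 .$$
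It is nondegenerate, since the Hessian in $(z,\varrho)$ is $J\operatorname{diag}(\alpha/\varrho_0^2,-4)$. By the implicit function theorem, $F|_V$ has a nearby nondegenerate critical point $\zeta$ for small $\ve$.

Since $\Delta p_\infty=-4(n-2)$, we have
$$\frac{\Delta_{\xi_i}F(\zeta)}{n-2}=-4+\frac\alpha{|\zeta_i|^2}-\sum_{j\ne i}\frac2{|\zeta_i-\zeta_j|^2}.$$
As $\ve\to0$ this tends to $-4$ for $i>J$, and to $-2$ for $i=J=1$. If $J\ge2$ and $i\le J$, the limit is again negative, because $\alpha/\varrho_0^2\le4$ and the sum has a positive limit.
\end{proof}

For $d\ge4$ no bubbles are needed. Polynomials of the following shape were used by Hyder \cite{H2} in the case $\alpha=0$.

\begin{lem}\label{rad}
Let $\alpha>-1$, $m>0$, and let $d\in[4,n-1]$ be even. For large $k$, equation \eqref{I} has a radial solution with $p=p_k:=|x|^2-|x|^d/k$.
\end{lem}

\begin{proof}
Set $M:=2m\log2+2\int_{B_1}|y|^{n\alpha}\log(2/|y|)\,dy$. Consider the closed convex set
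$$\mathcal K:=\{w\in\cX\text{ radial}:\ -2m\log^+|x|\le w\le M\}.$$
For $w\in\mathcal K$ let $f_w:=|x|^{n\alpha}e^{n(p_k+w+c_w)}$, with $c_w$ chosen so that $\int f_w\,dx=m$. Then
$$e^{nc_w}\le m\Big(\int_{|x|>1}|x|^{n(\alpha-2m)}e^{np_k}dx\Big)^{-1}\longrightarrow0\quad\text{as }k\to\infty .$$
So for large $k$ we have $f_w\le|x|^{n\alpha}$ on $B_1$ for all $w\in\mathcal K$, and hence $Gf_w(0)\le M$. The function $Gf_w$ is radial and superharmonic, so $Gf_w\le Gf_w(0)$ by the mean value inequality. With \eqref{Gb} this gives $Gf_w\in\mathcal K$. By Lemma \ref{cpt} and Schauder's theorem, the map $w\mapsto Gf_w$ has a fixed point.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2} (completed).}
The case $d=0$ is in Theorem A, and the case $d\ge4$ is Lemma \ref{rad}. Let $d=2$. The assertions on radial solutions and on $\alpha=0$ follow from Theorem A and Proposition \ref{bound}, which is proved in the Appendix.

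It remains to solve \eqref{I} with a quadratic $p$, for given $\alpha\ne0$ and $m>0$. Put $N=\lfloor m\rfloor$. If $\alpha<0$, apply Proposition \ref{glue} with $p_k=x_1-|x|^2/k$, using Lemma \ref{neg} when $N\ge1$. If $\alpha>0$ and $m<1+\alpha$, use Theorem A. If $\alpha>0$ and $m\ge1+\alpha$, then $N\ge\lfloor\alpha/2\rfloor+1$. Apply Proposition \ref{glue} with $p_\infty$ from Lemma \ref{pos} and $p_k=p_\infty-x_1^2/k$. \hfill$\square$

\section{Proof of Theorem \ref{thm3}}

\noindent\textbf{Proof of i).}
Necessity, and the case of constant $P$, are contained in Theorem A. So let $P\le0$ have degree $d\ge2$ and leading homogeneous part $P_d$. We minimize a functional on the sphere, as in \cite{CC,H1}, and treat the singular weight by H\"older's inequality, as in \cite{Tr}.

Fix a unit vector $e$ with $P_d(e)\ne0$. For each $x$ we can write $P(x+te)=P_d(e)\prod_{j=1}^d(t-z_j)$ with $z_j\in\mathbb C$. Thus $|P(x+te)|\ge|P_d(e)|\min_j|t-\operatorname{Re}z_j|^d$, and
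\begin{equation}\label{line}
\sup_{x\in\rn}\int_\R e^{nP(x+te)}dt<\infty .
\end{equation}
Take $m=1+\alpha-\eta$ with $0<\eta<\min\{1+\alpha,|\alpha|/(2n)\}$, and choose $q>1$ with $|\alpha|<1/q<1-m$. We claim that
$$K:=|x|^{n\alpha}e^{nP}e^{n(1-m)\ell}\in L^q(\sigma).$$
Near the origin this holds because $q|\alpha|<1$. For $|x|>1$ we have $K^q\rho\le C|x|^{nq(|\alpha|+2\eta)-2n}e^{nP}$. The exponent is less than $-(n-1)$, so the claim follows from \eqref{line} and Fubini's theorem.

For $\phi\in H^{n/2}(S^n)$ with mean zero and spherical harmonic components $\phi_j$, set $\|\phi\|^2:=\sum_{j\ge1}\mu_j^{-1}\int\phi_j^2\,d\sigma$. Beckner's inequality \cite{Be} states that $\log\int e^{n\phi}d\sigma\le\frac n2\|\phi\|^2$. With $q'=q/(q-1)$, H\"older's inequality gives
$$I(\phi):=\frac n2\|\phi\|^2-m\log\int Ke^{n\phi}d\sigma\ \ge\ \frac n2(1-mq')\|\phi\|^2-C,$$
and $mq'<1$. So minimizing sequences are bounded. By Beckner's inequality and Rellich's theorem, $\phi\mapsto e^{n\phi}$ maps weakly convergent sequences to sequences converging in every $L^s(\sigma)$, $s<\infty$. Hence $I$ has a minimizer $\phi$.

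Put $g:=Ke^{n\phi}/\int Ke^{n\phi}d\sigma$, which lies in $L^s(\sigma)$ for $s<q$. Testing the Euler--Lagrange equation with spherical harmonics gives $\phi=mSg+\mathrm{const}$. For $f:=mg\rho$, identity \eqref{SG} yields $Gf=\phi-m\ell+\mathrm{const}$. Therefore $f$ solves \eqref{I} with $p=P$.

\medskip\noindent\textbf{Proof of ii).}
Let $d\ge2$, $P_d$ and $e$ be as above. Then $\nabla P_d(e)\ne0$ by Euler's identity, so $r_k:=|\nabla P(ke)|^{-1}$ is of order $k^{1-d}$. Consider the coercive polynomials
$$p_k(x):=P(ke+r_kx)-P(ke).$$
Their coefficients of order $j\ge2$ are $O(k^{d-j}r_k^j)=O(k^{d(1-j)})$. Hence $p_k\to\nu\cdot x$, with $\nu=\nabla P_d(e)/|\nabla P_d(e)|$. By Lemma \ref{neg} and Proposition \ref{glue}, for large $k$ there is a solution $u$ with volume $\Lambda$ and polynomial part $p_k+\mathrm{const}$. Then $u(x/r_k)-(1+\alpha)\log r_k$ is a solution with the same volume and with polynomial part $P(ke+\cdot)+\mathrm{const}$. \hfill$\square$

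\begin{rem}
Let $\alpha>-1$ and let $P$ be coercive, of degree at most $n-1$. By \eqref{coer}, $K\in L^q(\sigma)$ for every $m$ and every $q\in(1,\infty)$ with $q\alpha>-1$. The proof of i) then gives a solution for every $0<\Lambda<\Lambda_1\min\{1,1+\alpha\}$. Together with Theorem \ref{thm1}, this confirms the remaining statement proposed in \cite[Section 1.1]{HMM}, by the method suggested there. For radial $P$ see \cite{KL}.
\end{rem}

\appendix
\section{Appendix}

\subsection{A Pohozaev-type identity and two consequences}

The following is a local form, for general vector fields, of the identities in \cite{Xu} and \cite[Proposition A.1]{HMM}. It requires no decay at infinity.

\begin{lem}\label{poho}
Let $U\subset\rn$ be open, $H\in C^1(U)$ and $t\in[0,1]$. Let $0\le f\in L^1(\rn)\cap L^\infty_{\mathrm{loc}}(U)$ satisfy $f=e^{n(H+tGf)}$ in $U$. Then for every $X\in C^1_c(U;\rn)$,
$$\int\Big(\frac1n\dive X+X\cdot\nabla H\Big)f\,dx=t\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}f(x)f(y)\,dx\,dy .$$
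\end{lem}

\begin{proof}
We have $Gf\in C^1(U)$, with $\nabla Gf(x)=-2\int\frac{x-y}{|x-y|^2}f(y)\,dy$. Hence
$$0=\frac1n\int\dive(fX)\,dx=\int\Big(\frac1n\dive X+X\cdot\nabla H\Big)f\,dx-2t\iint\frac{X(x)\cdot(x-y)}{|x-y|^2}f(x)f(y)\,dx\,dy .$$
The double integral converges absolutely, and we symmetrize it in $x$ and $y$.
\end{proof}

Below, $\chi$ is a smooth nonincreasing function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. The next lemma replaces the usual blow-up analysis.

\begin{lem}\label{noconc}
In the situation of Lemma \ref{poho}, assume that $U=B_1(x_0)$, that $|\nabla H|\le A$ in $U$, and that $\int_{\rn}f\,dx\le\bar\theta<1$. Then
$$\int_{B_1(x_0)}\log\Big(\frac1{|x-x_0|}\Big)f(x)\,dx\le C(n,\bar\theta)\log(2+A).$$
\end{lem}

\begin{proof}
The identity of Lemma \ref{poho} is invariant under translations, so we take $x_0=0$. Let $\gamma:=1-\bar\theta$, and for $\ve>0$ set
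$$\omega(x):=\chi(|x|)(|x|^2+\ve^2)^{-\gamma/2},\qquad X(x):=\omega(x)x .$$
Then $|X|\le1$ and $\dive X\ge(n-\gamma)\omega-C$. Since $\omega$ is radially nonincreasing,
$$\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}=\frac{\omega(x)+\omega(y)}2+\frac{(\omega(x)-\omega(y))(|x|^2-|y|^2)}{2|x-y|^2}\le\frac{\omega(x)+\omega(y)}2 .$$
Lemma \ref{poho} gives $(1-\gamma/n-\bar\theta)\int\omega f\,dx\le C+A$. The coefficient on the left equals $\gamma(1-1/n)>0$. Letting $\ve\to0$ we obtain $\int_{B_1}|x|^{-\gamma}f\,dx\le C(1+A)$. We conclude with the inequality $\gamma\log\frac1{|x|}\le\log(1+A)+\frac{|x|^{-\gamma}}{1+A}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Write $p=\sup p-Q(x-b)$, where $b\in\rn$ and $Q\not\equiv0$ is a nonnegative quadratic form. Then
\begin{equation}\label{xp}
x\cdot\nabla p=\tfrac12Q(b)-2Q(x-b/2)\le\tfrac12\big(\sup p-p(0)\big),
\end{equation}
with strict inequality almost everywhere. Apply Lemma \ref{poho} to $f=\Lambda_1^{-1}|x|^{n\alpha}e^{nu}$ in $U=\rn\setminus\{0\}$, with $t=1$, $H=\alpha\log|x|+p+\mathrm{const}$ and
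$$X=\big(\chi(|x|/R)-\chi(R|x|)\big)x,\qquad R>1.$$
These fields are uniformly Lipschitz. Let $R\to\infty$, using \eqref{xp} and monotone convergence for the term with $\nabla p$, and dominated convergence for the others. With $m=\Lambda/\Lambda_1$ we get
$$m^2=(1+\alpha)m+\int(x\cdot\nabla p)f\,dx,$$
and the bound follows from \eqref{xp}. If $u$ is even, then so is $p$, and $\sup p=p(0)$. If $\alpha=0$, we can achieve $\sup p=p(0)$ by translating $u$.
\end{proof}

\subsection{An integrability property of polynomials}

The second assertion below contains the conjecture in \cite[Section 2.3]{KL}. The use of resolution of singularities for integrals depending on an exponent follows Atiyah \cite{At}.

\begin{lem}\label{open}
Let $P$ be a real polynomial on $\rn$, and let $\Sigma$ be the set of $s\in\R$ such that $\int_{|x|>1}|x|^se^{P}dx<\infty$. If $P$ is not bounded from above, then $\Sigma$ is empty. In all cases $\Sigma$ is open.
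\end{lem}

\begin{proof}
Let $d=\deg P$. Suppose that $P$ is not bounded from above. As recalled in Section \ref{sec2}, there are $\ve>0$ and points $x_k$ with $|x_k|\to\infty$ and $P(x_k)\ge|x_k|^\ve$. For large $k$ we have $P\ge|x_k|^\ve-1$ on the ball of radius $|x_k|^{-d}$ around $x_k$. Hence $\Sigma=\emptyset$.

Now let $P$ be bounded from above. Adding a constant, we may assume $P\le-1$. The function $Q(z):=-|z|^{2d}P(z/|z|^2)$ is a polynomial, positive for $z\ne0$. By inversion, $s\in\Sigma$ if and only if
$$|z|^{-s-2n}\exp\big(-Q(z)/|z|^{2d}\big)$$
is integrable near $z=0$.

We apply Hironaka's theorem \cite{Hi}, in the form stated in \cite[Theorem 2.3]{Wa}, to the function $|z|^2Q(z)$, which vanishes only at $0$. It gives a real analytic manifold and a proper analytic map $\varphi$ from it onto a neighbourhood of $0$, which is a diffeomorphism outside $\varphi^{-1}(0)$. Moreover, around each point of $\varphi^{-1}(0)$ there are coordinates $y$ in which $|\varphi|^2\,(Q\circ\varphi)$ and $\det D\varphi$ are monomials times nonvanishing analytic functions. By unique factorization of analytic germs, the factors $|\varphi|^2$ and $Q\circ\varphi$ have the same form.

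We can thus cover the compact set $\varphi^{-1}(0)$ by the interiors of finitely many compact coordinate cubes, centred at $y=0$, on each of which
$$|\varphi|^2\asymp\prod_j|y_j|^{a_j},\qquad|\det D\varphi|\asymp\prod_j|y_j|^{b_j},\qquad\frac{Q\circ\varphi}{|\varphi|^{2d}}\asymp\prod_j|y_j|^{-k_j}.$$
Here $\asymp$ means that the ratio lies between two positive constants, and $k_j\ge0$ because $Q/|z|^{2d}\ge1$. Since $\varphi$ is proper, $s\in\Sigma$ if and only if, on each of these cubes,
$$\int\prod_j|y_j|^{e_j(s)}\exp\Big(-\frac{Q\circ\varphi}{|\varphi|^{2d}}\Big)dy<\infty,\qquad e_j(s):=b_j-\frac{a_j(s+2n)}2 .$$
This integral is finite if and only if $e_j(s)>-1$ for every $j$ with $k_j=0$. For sufficiency, use $e^{-t}\le C_Lt^{-L}$ with $L$ large. For necessity, fix $j$ with $k_j=0$ and keep the other variables away from $0$; there the exponential is bounded from below. So $\Sigma$ is defined by finitely many strict affine inequalities, and is open.
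\end{proof}

\end{document}
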